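\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\begin{document}
\title[Cycles on singular varieties]{Cycles on singular varieties:
a moving lemma and the failure of Bloch's formula}
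\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Chow group of cycles which avoid the singular locus of a
quasi-projective variety, in the sense of Collino and Levine--Weibel, is
isomorphic to Fulton's Chow cohomology in every codimension $p \ge 2$ greater
than the dimension of the singular locus. For 0-cycles, this puts no
restriction on the singularities. We then show that Bloch's formula, which
Collino proved for varieties with one singular point, is false for normal
projective varieties with two singular points. It fails in every codimension
$p \ge 2$ and in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

A basic problem about algebraic cycles is to find the right contravariant Chow
groups of a singular variety $X$. Three candidates have been available since
the 1970s and 1980s. The first is Fulton's Chow cohomology $A^p(X)$, the
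colimit of the groups $\CH^p(Y)$ over all maps from $X$ to smooth varieties
\cite{F1}. It has pull-backs, products and Chern classes, but its definition
involves no cycles on $X$. The second is the group $\CH^p(X, X_{\sing})$ of
cycles which avoid the singular locus (see \cite{Co}, \cite{LW}, \cite{PW1}).
It is geometric, but has no evident functoriality. The third is the Zariski
cohomology $H^p(X, \sK_p)$ of the $K$-theory sheaf. For smooth $X$, the three
agree by Bloch's formula \cite{Q}.

Collino \cite{Co} proved that
$\CH^p(X, X_{\sing}) \simeq H^p(X, \sK_p)$ for all $p \ge 2$ when $X$ has a
single singular point and the ground field is algebraically closed. Pedrini and
Weibel (see \cite{PW1}, \cite{PW2}) took up the case of finitely many singular
points, and their results include the formula for 0-cycles on such surfaces.
For 0-cycles, it is also known on all surfaces (see \cite{L1}, \cite{BKS}) and
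on affine and normal projective varieties over algebraically closed fields
\cite{GK}. To our knowledge, it has not been decided whether Collino's theorem
holds in the intermediate codimensions once there are two singular points.

Less is known about the relation between the first two candidates. Levine
proposed a Chow ring built from maps to homogeneous spaces, where cycles can be
moved by the group action. He recently obtained a top Chern class and a
Riemann--Roch theorem for 0-cycles (see \cite{L2} for both). We are not aware
of a pull-back to $\CH^p(X, X_{\sing})$ from the Chow group of an arbitrary
smooth variety. The place of these constructions in motivic cohomology is
discussed in the introductions of \cite{EM} and \cite{L2}.

\subsection{Main results}
We show in this paper that the first two candidates agree and that the third is
different. The definitions are given in \S\ref{sec:Recall}.

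\begin{thm}\label{thm:Main}
Let $X$ be a quasi-projective scheme of pure dimension $d$ over an infinite
perfect field. Let $S \subset X$ be a closed subset such that $X \setminus S$
is smooth. Let $2 \le p \le d$ be an integer with $p > \dim S$. Then there is a
canonical isomorphism
\[
\cl: \CH^p(X,S) \xrightarrow{\simeq} A^p(X).
\]
\end{thm}

The case $p = d$ gives a universal property of the Levine--Weibel group.

\begin{cor}\label{cor:LW}
Let $X$ be a reduced quasi-projective scheme of pure dimension $d \ge 2$ over
an infinite perfect field. Then its Levine--Weibel Chow group of 0-cycles is
isomorphic to $A^d(X)$.
\end{cor}

As an application, the geometric Chow groups acquire the formal properties of
Fulton's. For $p = d$, the last assertion below is a theorem of Levine
\cite{L2}.

\begin{cor}\label{cor:formal}
In the range of Theorem~\ref{thm:Main}, the groups $\CH^p(X,S)$ do not depend
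on $S$. They have intersection products, and pull-backs for arbitrary
morphisms. There are Chern classes $c_p: K_0(X) \to \CH^p(X,S)$ such that
\[
c_p([\sO_Z]) = (-1)^{p-1}(p-1)!\,[Z]
\]
for every integral closed subscheme $Z$ of codimension $p$ which is disjoint
from $S$.
\end{cor}

Our second main result says that Collino's hypothesis on the number of singular
points cannot be relaxed.

\begin{thm}\label{thm:Bloch}
Let $k$ be an algebraically closed field and let $\ell$ be a prime which is
invertible in $k$. Let $p \ge 2$ and $d \ge 2p + 2\ell - 1$. Then there is a
normal projective variety $X$ of dimension $d$ over $k$, with exactly two
singular points, such that the cokernel of the cycle class map
\[
\CH^p(X, X_{\sing}) \to H^p(X, \sK_p)
\]
contains an element of order $\ell$.
\end{thm}

For example, Bloch's formula fails in codimension two on a complex variety of
dimension seven. Since $\ell$ can be arbitrarily large, the formula cannot be
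restored by inverting an integer which depends only on $p$. The same varieties
work for the Milnor $K$-sheaves, for the Nisnevich topology, and for the
motivic cohomology $H^{2p}_{\rm mot}(X, \Z(p))$ of Elmanto and Morrow \cite{EM}
(see Theorem~\ref{thm:Bloch-gen}).

\subsection{Outline of proofs}
To map $A^p(X)$ to $\CH^p(X,S)$, we must move both the cycles and the rational
equivalences on a smooth scheme into good position relative to the image of
$S$. We do this by Chow's method \cite{R}, using a general linear
transformation on a projective space and general projections elsewhere. The
additional requirement is that the subscheme carrying a rational equivalence be
a local complete intersection wherever it meets the image of $S$.

For the inverse map, we must extend a cycle on $X$ to some smooth scheme. A
given ambient space will usually not do. We modify it by finitely many
deformations to the normal cone. The result is smooth and, over a prescribed
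closed subset away from $S$, has the same Chow groups as $X$.

The varieties of Theorem~\ref{thm:Bloch} are algebraic suspensions of
Godeaux--Serre varieties, and the class comes from the Mayer--Vietoris sequence
for the two vertices. We detect it by a Steenrod operation. This use of
Steenrod operations on Godeaux--Serre varieties goes back to Atiyah and
Hirzebruch \cite{AH}.

\section{Recollection of Chow groups of singular schemes}\label{sec:Recall}

We fix an infinite perfect field $k$ and an integer $p \ge 2$. A scheme is a
quasi-projective $k$-scheme, and $\Sm_k$ is the category of smooth
equidimensional schemes.

\subsection{Notations}\label{sec:Note}
The dimension of a constructible set is that of its closure. In dimension
counts, points and finite subschemes are taken over $\ov{k}$. We shall often
use the following principle. Consider an algebraic family of conditions on the
points of an affine space, with a parameter space of dimension $e$, such that
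each condition has codimension at least $c$. Then the conditions satisfied by a
general point form a set of dimension at most $e - c$, which is empty if
$e < c$. As $k$ is infinite, the general point can be taken to be $k$-rational.

Let $Y$ be an equidimensional scheme. A \emph{chain} on $Y$ is an element $c$
of $\bigoplus_{y \in Y^{(p-1)}} k(y)^{\times}$, which we write additively. Its
\emph{support} is the closure of the set of points $y$ with $c_y \ne 1$. Its
divisor $\divi(c)$ is a cycle of codimension $p$. Chains have finite
push-forwards, given by norms, and flat pull-backs. Both commute with $\divi$
(see \cite[\S\S 1.4, 1.7]{F2}).

Let $V \subset Y$ be a closed subscheme of pure codimension $p-1$, and let
$\varphi$ be a unit on a dense open subscheme of $V$. We write
$\langle V, \varphi \rangle$ for the chain whose component at a generic point
$y$ of $V$ is $\varphi(y)^{m}$, where $m$ is the length of $\sO_{V,y}$.

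\subsection{Cycles away from the singular locus}

\begin{defn}\label{defn:Cartier}
Let $B' \subset B$ be constructible subsets of $Y$. We say that
$\langle V, \varphi \rangle$ is a \emph{Cartier chain relative to $(B,B')$} if
the following hold.
\begin{enumerate}
\item $V \cap B$ is a finite set of closed points, and
$V \cap B' = \emptyset$.
\item At each point of $V \cap B$, the ideal of $V$ is generated by a regular
sequence, and $\varphi$ is a unit.
\end{enumerate}
We let $R^p(Y;B,B')$ be the group generated by the divisors of such chains.
\end{defn}

The support of a cycle in $R^p(Y;B,B')$ is disjoint from $B$. Since $Y$ is
quasi-projective, the function of a Cartier chain can be written as
$\varphi = s/t$. Here $s$ and $t$ are forms of the same degree on an ambient
projective space which vanish neither on $V \cap B$ nor at a generic point of
$V$.

Until the end of \S\ref{sec:Appl}, we let $(X,S)$ be as in
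Theorem~\ref{thm:Main}. We give $S$ the reduced structure and set
$U = X \setminus S$.

\begin{defn}\label{defn:CH}
Let $Z^p(X,S)$ be the free abelian group on the integral closed subschemes of
$X$ of codimension $p$ which are disjoint from $S$. We set
\[
\CH^p(X,S) = \frac{Z^p(X,S)}{R^p(X;S,\emptyset)}
\quad \mbox{and} \quad
C^p(X,S) = \frac{Z^p(X,S)}{R^p(X;S,S)}.
\]
\end{defn}

For $p = d$, the first group is that of Levine and Weibel \cite{LW} (see also
\cite[\S 1]{L2}). The second group uses only the relations which avoid $S$, as
in \cite{Co} and \cite{PW1}. Thus
\[
C^p(X,S) = \varinjlim_Z \CH_{d-p}(Z),
\]
where $Z$ runs through the closed subsets of $X$ disjoint from $S$. We shall
see that the surjection $C^p(X,S) \to \CH^p(X,S)$ is bijective if
$p \ge \dim S + 2$. In particular, the two definitions agree for isolated
singularities.

\subsection{Fulton's Chow cohomology}
Following \cite[\S 3]{F1}, we set
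\[
A^p(X) = \varinjlim_{f: X \to Y} \CH^p(Y), \qquad Y \in \Sm_k.
\]
We write $\{f, \alpha\}$ for the image of $\alpha \in \CH^p(Y)$. These groups
form a graded ring which is contravariant in $X$. It receives Chern classes
from $K_0(X)$, and they commute with pull-backs.

For $Y \in \Sm_k$ of dimension $n$ and a closed subscheme $V \subset Y$, set
$\CH^p_V(Y) = \CH_{n-p}(V)$. A morphism $h: Y' \to Y$ in $\Sm_k$ has a refined
pull-back $h^!: \CH^p_V(Y) \to \CH^p_{h^{-1}(V)}(Y')$. It is functorial and
compatible with enlarging $V$. It commutes with intersection by pseudo-divisors
and preserves localized top Chern classes (see \cite[\S\S 6.6, 8.1, 14.1]{F2}).

Suppose that $f: X \to Y$ is a morphism with $V \cap f(S) = \emptyset$. Then
$f^{-1}(V)$ is closed in $X$ and lies in $U$. The refined pull-back for $f|_U$
therefore gives a map
\begin{equation}\label{eqn:refined}
f^!: \CH^p_V(Y) \to \CH_{d-p}(f^{-1}(V)).
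\end{equation}
We use the same notation for its composite with the map to $C^p(X,S)$.

\section{Moving lemma for projective spaces}\label{sec:PS}

In this section and the next, $B' \subset B$ are constructible subsets of a
smooth scheme such that
\begin{equation}\label{eqn:dims}
\dim B \le p-1 \quad \mbox{and} \quad \dim B' \le p-2.
\end{equation}
We shall use the fact that a finite morphism whose geometric fiber over a point
has length one is a closed immersion over a neighborhood of that point.

\begin{lem}\label{lem:trace}
Let $Z \subset \P^n_k$ be an integral closed subscheme of codimension $p$ which
is disjoint from $B$. Then $[Z] - [gZ] \in R^p(\P^n_k;B,B')$ for a general
$g \in {\rm GL}_{n+1}(k)$.
\end{lem}

\begin{proof}
For given points $x, y \in \P^n$, the condition $gx = y$ has codimension $n$.
Hence a general $g$ has no fixed point on $Z$, and $gZ \cap B = \emptyset$. We
obtain a morphism
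\[
\psi: Z \times \P^1_k \to \P^n_k, \qquad
\psi(x, (t_0:t_1)) = t_0 x + t_1 gx.
\]
It is finite, because $\psi^*\sO(1) = \sO(1,1)$. With $t = t_1/t_0$, the chain
$c = \psi_*\langle Z \times \P^1_k, t \rangle$ has divisor $[Z] - [gZ]$. We
show that $c$ is a Cartier chain.

Let $b \in B$. The fiber $\psi^{-1}(b)$ lies in $Z \times \G_m$, since $Z$ and
$gZ$ avoid $B$. It embeds into $Z$, since $\psi$ embeds every line
$\{x\} \times \P^1$. Consider any subscheme $\xi \subset Z \times \G_m$ of
length $j \in \{1,2\}$ which embeds into $Z$. Represent the map $\xi \to \P^n$
by a vector $x \in \sO(\xi)^{n+1}$. The entries of $x$ span $\sO(\xi)$, so
$g \mapsto gx$ is a linear surjection from the space of matrices onto
$\sO(\xi)^{n+1}$. The inclusion $\xi \subset \psi^{-1}(b)$ implies
\[
x + t \cdot gx \in \sO(\xi) \cdot b.
\]
As $t$ is a unit on $\xi$, this condition has codimension $j(n+1) - j = jn$.

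For $j = 1$, the pairs $(\xi, b)$ form a family of dimension at most
$(n-p+1) + (p-1) = n$. Its dimension is less than $n$ if we require that
$b \in B'$, or that $\xi$ lie over the singular locus of $Z$. Thus, for a
general $g$, the set $\psi^{-1}(B)$ is finite and lies in
$Z_{\rm sm} \times \G_m$, and $\psi^{-1}(B')$ is empty.

For $j = 2$, the pairs $(\xi,b)$ with $\xi \subset Z_{\rm sm} \times \G_m$ form
a family of dimension at most $2(n-p+1) + (p-1) < 2n$. So every nonempty fiber
of $\psi$ over $B$ has length one. At each point of $B$ in the image of $\psi$,
this image is therefore smooth and the function of $c$ is a unit.
\end{proof}

\begin{prop}\label{prop:PS}
Let $z$ be a cycle of codimension $p$ on $\P^n_k$ whose support is disjoint
from $B$. If $z$ is rationally equivalent to zero, then
$z \in R^p(\P^n_k;B,B')$.
\end{prop}

\begin{proof}
Write $z = \sum_i \divi \langle V_i, \varphi_i \rangle$ with $V_i$ integral.
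Let $V_i^{\circ} \subset V_i$ be a smooth dense open subset on which
$\varphi_i$ is a unit. For a general $g$, the set $gV_i \cap B$ is finite,
whereas $gV_i \cap B'$ and $g(V_i \setminus V_i^{\circ}) \cap B$ are empty.
This follows from \eqref{eqn:dims}, since the condition $gx = b$ has
codimension $n$. Hence $gz \in R^p(\P^n_k;B,B')$. The same holds for $z - gz$
by Lemma~\ref{lem:trace}.
\end{proof}

\section{Moving lemma for smooth schemes}\label{sec:Smooth}

Let $Y \in \Sm_k$ have dimension $n$, and let $B' \subset B \subset Y$ satisfy
\eqref{eqn:dims}. Let $\ov{Y}$ be the closure of $Y$ in a projective space. We
write $\ov{A}$ for the closure in $\ov{Y}$ of a reduced closed subscheme
$A \subset Y$.

A general $(n+1)$-tuple of quadratic forms defines a finite morphism
$\phi: \ov{Y} \to \P^n_k$, which we call a \emph{general projection}. Its
restriction to $Y$ is flat, being a quasi-finite morphism between smooth
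schemes of the same dimension. We regard a cycle or a chain $c$ on $Y$ as one
on $\ov{Y}$ by taking closures, and we define its \emph{residual} on $Y$ by
\[
c' = (\phi|_Y)^*\phi_*(c) - c.
\]
Finally, we set
\[
\Omega(A) = \{(a,b) \in \ov{A}(\ov{k}) \times B(\ov{k}) \mid
a \ne b, \ \phi(a) = \phi(b)\}.
\]

\begin{lem}\label{lem:local}
Let $c$ be a cycle of codimension $p$ or a chain on $Y$, with support $A$. Let
$b \in B(\ov{k})$ be a point which is not the second entry of a pair in
$\Omega(A)$. If $b \in A$, assume that $\phi$ is \'etale at $b$. Then
$\phi^{-1}(\phi(\ov{A}))$ coincides with $A$ near $b$, and $b$ is not in the
support of $c'$.
\end{lem}

\begin{proof}
If $b \notin A$, then $\phi(b) \notin \phi(\ov{A})$ and there is nothing to
prove. Otherwise, the fiber of $\ov{A}$ over $\phi(b)$ is the reduced point
$b$. So $\ov{A} \to \phi(\ov{A})$ is an isomorphism over a neighborhood of
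$\phi(b)$. Near $b$, the scheme $A$ is then a section of the \'etale morphism
$\phi^{-1}(\phi(\ov{A})) \to \phi(\ov{A})$, and hence is open in its source.
Both assertions follow.
\end{proof}

\begin{lem}\label{lem:general}
Let $A \subset Y$ be a reduced closed subscheme of pure codimension $p-1$, and
let $A^{\circ} \subset A$ be a smooth dense open subset. Let $\Sigma \subset Y$
be a finite set of closed points. A general projection $\phi$ has the following
properties.
\begin{enumerate}
\item It is \'etale at the points of $\Sigma$.
\item $\Omega(A)$ is finite. Each $(a,b) \in \Omega(A)$ satisfies
$a \in A^{\circ}$ and $b \notin B' \cup \Sigma$.
\item If $(a,b) \in \Omega(A)$ and $b \notin A$, then the fiber of $\ov{A}$
over $\phi(b)$ has length one.
\end{enumerate}
If $A$ has pure codimension $p$ instead, then {\rm (1)} holds and
$\Omega(A) = \emptyset$.
\end{lem}

\begin{proof}
Property (1) holds because $Y$ is smooth and $\sO(2)$ is very ample. Let
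$\xi \subset \ov{Y}$ be a subscheme of length $j \le 3$. The quadratic forms
surject onto $H^0(\xi, \sO(2))$. If $\xi$ lies in a fiber of $\phi$, then the
restrictions of our $n+1$ forms to $\xi$ give a $j \times (n+1)$ matrix of rank
one. This condition has codimension $(j-1)n$.

The pairs $(a,b) \in \ov{A} \times B$ form a family of dimension at most $n$.
Its dimension is less than $n$ if we require that $a \notin A^{\circ}$ or that
$b \in B' \cup \Sigma$, and also if $A$ has codimension $p$. The case $j = 2$
now gives (2) and the last assertion.

In (3), the fiber lies in $A^{\circ}$ by (2). If its length is greater than
one, then it contains a subscheme of length two. Adding $b$, we get a subscheme
of length three in a fiber of $\phi$. Such subschemes form a family of
dimension at most $2(n-p+1) + (p-1) < 2n$. The case $j = 3$ excludes them.
\end{proof}

We can now prove the moving lemma. Its first part is Chow's lemma \cite{R}.

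\begin{thm}\label{thm:moving}
Let $Y \in \Sm_k$, and let $B' \subset B \subset Y$ satisfy \eqref{eqn:dims}.
\begin{enumerate}
\item Every class in $\CH^p(Y)$ is represented by a cycle whose support is
disjoint from $B$.
\item If such a cycle $z$ is rationally equivalent to zero, then
$z \in R^p(Y;B,B')$.
\end{enumerate}
\end{thm}

\begin{proof}
Given a closed subset $A \subset Y$, write $A \cap B$ as a finite union of
irreducible locally closed subsets. Let $\Sigma$ consist of one closed point of
each. If $\phi$ is \'etale on $\Sigma$ and $A \cap B \ne \emptyset$, then the
set of points of $A \cap B$ where $\phi$ is not \'etale has dimension less than
$\dim(A \cap B)$. We always apply Lemma~\ref{lem:general} with this $\Sigma$.

For (1), let $z$ be a cycle whose support $A$ meets $B$. By
Lemmas~\ref{lem:local} and \ref{lem:general}, the support of the residual $z'$
meets $B$ in smaller dimension. A general translate of $\phi_*(z)$ avoids
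$\phi(B)$, so its pull-back represents $z + z'$ and avoids $B$. We conclude by
induction on $\dim(A \cap B)$.

For (2), write $z = \divi(c)$, and let $A$ be the support of $c$. Let
$A^{\circ} \subset A$ be a smooth dense open subset on which $c$ is given by a
unit. The divisor $\ov{z}$ of $c$ on $\ov{Y}$ is supported in
$\ov{A} \setminus A^{\circ}$. It restricts to $z$ on $Y$, so it avoids $B$. By
Lemma~\ref{lem:general}(2), the cycle $\phi_*(\ov{z}) = \divi(\phi_*c)$ avoids
$\phi(B)$. Proposition~\ref{prop:PS} shows that it lies in
$R^p(\P^n_k; \phi(B), \phi(B'))$.

Since $\phi|_Y$ is flat and quasi-finite, it pulls back Cartier chains relative
to $(\phi(B), \phi(B'))$ to Cartier chains relative to $(B,B')$. We get
\[
z + \divi(c') = (\phi|_Y)^*\phi_*(\ov{z}) \in R^p(Y;B,B').
\]
In particular, $\divi(c')$ avoids $B$, and it suffices to prove (2) for this
cycle. If $\dim(A \cap B) > 0$, then Lemmas~\ref{lem:local} and
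\ref{lem:general} show that the support of $c'$ meets $B$ in smaller dimension.
After finitely many steps, we can thus assume that $A \cap B = \Sigma$ is
finite. We claim that $c'$ is then a sum of Cartier chains.

Give $D = \phi(\ov{A})$ the reduced structure and write
$\phi_*c = \langle D, \varphi \rangle$. Let $V$ be the scheme-theoretic closure
of $(\phi|_Y)^{-1}(D) \setminus A$ in $Y$. Then
$c' = \langle V, \phi^*\varphi \rangle + c''$, where $c''$ is supported on $A$.
By Lemmas~\ref{lem:local} and \ref{lem:general}, no point of $\Sigma$ lies on
$V$ or in the support of $c''$. In particular, the support of $c''$ avoids $B$.

A point $b \in V \cap B$ is not in $A$, so it belongs to a pair
$(a,b) \in \Omega(A)$. There are only finitely many such points, and none is in
$B'$. By Lemma~\ref{lem:general}(3), the map $\ov{A} \to D$ is an isomorphism
near $\phi(b)$. Since $a \in A^{\circ}$, the scheme $D$ is smooth and $\varphi$
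is a unit at $\phi(b)$. Finally, $V$ is the flat pull-back of $D$ near $b$.
Hence $\langle V, \phi^*\varphi \rangle$ is a Cartier chain. This proves the
claim and the theorem.
\end{proof}

\section{Comparison with Fulton's Chow cohomology}\label{sec:Comp}

We prove Theorem~\ref{thm:Main} in this section by constructing maps in both
directions.

\subsection{Pull-back from a smooth scheme}

\begin{prop}\label{prop:rho}
There is a unique homomorphism $\rho: A^p(X) \to \CH^p(X,S)$ such that
$\rho\{f,\alpha\} = f^!\alpha$ whenever $f: X \to Y$ and
$\alpha \in \CH^p_V(Y)$ with $V \cap f(S) = \emptyset$. If $p \ge \dim S + 2$,
the same holds with $C^p(X,S)$ as the target.
\end{prop}

\begin{proof}
Fix $f: X \to Y$. Consider the components of $S$ of dimension $p-1$ on which
$f$ is generically finite. By generic flatness, their union has a dense subset
$S^{\circ}$, open in $S$, with the following properties: $S^{\circ}$ is smooth,
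$f|_{S^{\circ}}$ is quasi-finite, and $\bigoplus_j \sI_S^j/\sI_S^{j+1}$ is flat
over $S^{\circ}$. The sets $B = f(S)$ and $B' = f(S \setminus S^{\circ})$
satisfy \eqref{eqn:dims}.

We first show that $f^!\divi\langle V, \varphi \rangle = 0$ in $\CH^p(X,S)$ for
every Cartier chain on $Y$ relative to $(B,B')$. The set
$F = f^{-1}(V) \cap S$ is finite and lies in $S^{\circ}$. Let $x \in F$. The
$p-1$ local equations of $V$ at $f(x)$ give a system of parameters in the
regular local ring $\sO_{S,x}$, and hence a regular sequence there.

They also give a regular sequence in $\sO_{X,x}$. Indeed, let $I$ be a proper
ideal of a noetherian local ring $R$ such that ${\rm gr}_I(R)$ is flat over
$R/I$. An element $a$ which is a nonzerodivisor on $R/I$ is one on
${\rm gr}_I(R)$, and hence on $R$. Moreover,
${\rm gr}_I(R/a) = {\rm gr}_I(R)/a$, so the argument can be repeated.

Let $Z$ be the union of the irreducible components of $f^{-1}(V)$ which avoid
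$S$. Let $W$ be the scheme-theoretic closure of $f^{-1}(V) \setminus Z$. Every
component of $W$ meets $F$. So $W$ has pure codimension $p-1$, and the
equations of $V$ form a regular sequence at its generic points. It follows that
\[
(f|_U)^![V] = [W \cap U] + \zeta
\quad \mbox{for some } \zeta \in \CH_{d-p+1}(Z).
\]

Write $\varphi = s/t$, where $s$ and $t$ are sections of a line bundle $\sL$ on
$Y$ which vanish neither on $V \cap B$ nor at a generic point of $V$. Then
$\langle W, f^*s/f^*t \rangle$ is a Cartier chain relative to $(S,\emptyset)$.
We intersect the last equality with the pseudo-divisors defined by $s$ and $t$,
and subtract. Both contributions of $\zeta$ have the image
$c_1(f^*\sL) \cap \zeta$ in $\CH_{d-p}(Z)$. Therefore
\[
f^!\divi\langle V, \varphi \rangle = \divi\langle W, f^*s/f^*t \rangle
\quad \mbox{in } C^p(X,S).
\]
The right side is zero in $\CH^p(X,S)$. If $p \ge \dim S + 2$, then $S^{\circ}$
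and $W$ are empty, so it is already zero in $C^p(X,S)$.

By Theorem~\ref{thm:moving}, we can now define a homomorphism on $\CH^p(Y)$ by
applying $f^!$ to any representative $z$ which avoids $f(S)$. Suppose that
$f = h \circ f'$ for a morphism $h: Y' \to Y$ in $\Sm_k$. Then $h^!z$ is
supported away from $f'(S)$, and $f'^!h^!z = f^!z$. So these homomorphisms pass
to the colimit. The uniqueness follows from Theorem~\ref{thm:moving}(1).
\end{proof}

\subsection{Smooth models}
The next lemma is the deformation to the normal cone \cite[Chapter~5]{F2}, with
the deformation parameter set equal to a given section.

\begin{lem}\label{lem:cone}
Let $Y \in \Sm_k$ have dimension $n$, and let $M \subset Y$ be a closed
subscheme. Let $g$ be a section of a line bundle $\sL$ on $Y$. Then there is a
$Y$-scheme $M'$ and a closed immersion $M \hookrightarrow M'$ over $Y$ such
that the following hold.
\begin{enumerate}
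\item $M'$ is smooth of dimension $n$ at every point of $M$ where $M$ is smooth
or $g \ne 0$.
\item The zero scheme of $g$ on $M'$ is, as a $Y$-scheme, the restriction of
the normal cone $C_MY$ to $M \cap \{g = 0\}$. It contains $M \cap \{g = 0\}$ as
the zero section.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sI$ be the ideal of $M$, and set $\sI^j = \sO_Y$ for $j \le 0$. The
scheme
\[
D = \Spec_Y \Bigl(\bigoplus_{j \in \Z} \sI^j \otimes \sL^{\otimes j}\Bigr)
\]
maps to the total space of $\sL$. Let $M'$ be its base change along the section
$g$. The total space of $\sL|_M$ is the closed subscheme of $D$ defined by the
ideal generated by the terms with $j > 0$. Its base change gives
$M \hookrightarrow M'$.

After trivializing $\sL$, we have $D = \Spec \sO_Y[t, \sI t^{-1}]$, and $M'$ is
defined by $t = g$. The fiber of $D$ over $t = 0$ is $C_MY$, which gives (2).
Over the open set $g \ne 0$, the map $M' \to Y$ is an isomorphism. Over the
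open subset of $Y$ obtained by removing the singular locus of $M$, the scheme
$D$ is smooth of dimension $n+1$. The differential of $t - g$ is nonzero at the
points of $M$, because this is true of its restriction to
$M \times \A^1_k \subset D$. This proves (1).
\end{proof}

\begin{prop}\label{prop:model}
Let $X \subset Y$ be a closed immersion with $Y \in \Sm_k$. Let $V \subset Y$
be a closed subscheme disjoint from $S$. Then there is a morphism
$\pi: Y' \to Y$ in $\Sm_k$ and a closed immersion $i: X \hookrightarrow Y'$
over $Y$ such that the following hold for $T = \pi^{-1}(V)$.
\begin{enumerate}
\item The inclusion $V \cap X \hookrightarrow T$ is a section of a morphism
$q: T \to V \cap X$. This morphism is a composite of open immersions and vector
bundle projections, and has relative dimension $\dim Y' - d$.
\item The map $i^!: \CH^p_T(Y') \to \CH_{d-p}(V \cap X)$ is an isomorphism,
with inverse $q^*$.
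\end{enumerate}
\end{prop}

\begin{proof}
Choose sections $g_1, \ldots, g_r$ of a line bundle on $Y$ whose common zero
scheme is $V$. We construct closed immersions of $Y$-schemes
\[
X = X_0 \hookrightarrow X_1 \hookrightarrow \cdots \hookrightarrow X_r.
\]
Given $X_j$, embed it over $Y$ as a closed subscheme of $Y_j = Y \times P_j$,
where $P_j$ is open in a projective space. Let $X_{j+1}$ be the result of
applying Lemma~\ref{lem:cone} to $X_j \subset Y_j$ and $g_{j+1}$.

Set $n_0 = d$ and $n_{j+1} = \dim Y_j$. Let $X_j^{\circ} \subset X_j$ be the
open subset where $X_j$ is smooth of dimension $n_j$. By
Lemma~\ref{lem:cone}(1), it contains $U$, and also every point of $X$ at which
one of $g_1, \ldots, g_j$ is nonzero. Since $V \cap S = \emptyset$, we get
$X \subset X_r^{\circ}$.

Let $T_j = X_j \times_Y V$. By Lemma~\ref{lem:cone}(2), the scheme $T_{j+1}$ is
the restriction of $C_{X_j}Y_j$ to $T_j$. It is a vector bundle of rank
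$n_{j+1} - n_j$ over $T_j \cap X_j^{\circ}$. Set $T_0^{\circ} = T_0$, and let
$T_{j+1}^{\circ}$ be the part of $T_{j+1} \cap X_{j+1}^{\circ}$ which lies over
$T_j^{\circ}$. All these open sets contain $T_0 = V \cap X$, because
$T_0 \subset U$. We take
\[
Y' = X_r^{\circ} \setminus (T_r \setminus T_r^{\circ}).
\]
This open subscheme of $X_r$ contains $X$, and $T = T_r^{\circ}$. This proves
(1).

The inclusion $\sigma: V \cap X \hookrightarrow T$ is a section of a smooth
morphism. So it is a regular immersion of codimension $\dim Y' - d$. It is also
the base change of the regular immersion $U \hookrightarrow Y' \setminus S$,
which has the same codimension. Hence $i^! = \sigma^*$ and
$i^! \circ q^* = {\rm id}$ by \cite[Theorem~6.2(c), Proposition~6.5]{F2}. The
map $q^*$ is surjective by (1) and \cite[Propositions~1.8, 1.9]{F2}. This
proves (2).
\end{proof}

\subsection{The cycle class map}

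\begin{prop}\label{prop:cl}
Every element of $C^p(X,S)$ has the form $f^!\alpha$ as in
\eqref{eqn:refined}. The rule $\cl(f^!\alpha) = \{f,\alpha\}$ defines a
homomorphism $\cl: C^p(X,S) \to A^p(X)$.
\end{prop}

\begin{proof}
Embed $X$ as a closed subscheme of an open subset $P$ of a projective space. An
element of $C^p(X,S)$ comes from $\CH_{d-p}(Z)$ for some closed $Z \subset X$
disjoint from $S$. Proposition~\ref{prop:model} for $Y = P$ and $V = Z$ gives
the first assertion.

Suppose next that $\alpha \in \CH^p_V(Y)$ and $f^!\alpha = 0$ in $C^p(X,S)$. We
show that $\{f,\alpha\} = 0$. After pulling back to $Y \times P$, we can assume
that $f$ is a closed immersion. The class $f^!\alpha$ vanishes in
$\CH_{d-p}(Z)$ for some closed $Z \subset X$ which contains $V \cap X$ and
avoids $S$. Replacing $V$ by $V \cup Z$, we can assume that it vanishes in
$\CH_{d-p}(V \cap X)$. In the notation of Proposition~\ref{prop:model}, we have
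$i^!\pi^!\alpha = 0$, and hence $\pi^!\alpha = 0$. Thus
$\{f,\alpha\} = \{i, \pi^!\alpha\} = 0$.

Any two classes $f_1^!\alpha_1$ and $f_2^!\alpha_2$ can be realized on
$Y_1 \times Y_2$, with support in $(V_1 \times Y_2) \cup (Y_1 \times V_2)$.
Their difference shows that $\cl$ is well-defined, and their sum shows that it
is additive.
\end{proof}

The proof of the next lemma enlarges a Cartier chain to a complete
intersection. This is a standard device for curves (see \cite[Lemma~2.1]{BS}
and \cite[\S 1]{L2}).

\begin{lem}\label{lem:relations}
The map $\cl$ factors through $\CH^p(X,S)$.
\end{lem}

\begin{proof}
Let $\langle W, \varphi \rangle$ be a Cartier chain relative to
$(S,\emptyset)$, and set $F = W \cap S$. Embed $X \subset P$ as above. Let
$a_1, \ldots, a_{p-1}$ be general forms of large degree which vanish on $W$,
and let $W^+$ be their zero scheme on $X$. These forms generate the ideal of
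$W$ in $\sO_{X,x}$ for all $x \in F$, since this ideal has $p-1$ generators.
They also cut $X \setminus W$ and $S \setminus W$ properly. Hence $W^+$ agrees
with $W$ near $F$, has pure codimension $p-1$, and meets $S$ in a finite set.

Let $W_1$ be the union of the components of $W^+$ which meet $F$, and let $W_2$
be the union of the others. We have $W_1 \subset W$, so
$W_1 \cap W_2 \cap S = \emptyset$. The semi-local ring of $W^+$ at its generic
points and at $W^+ \cap S$ is therefore a product of two rings. It has a unit
which is $\varphi$ on $W_1$ and $1$ on $W_2$. Write this unit as $s/t$, where
$s$ and $t$ are forms of the same degree which vanish at none of these points.
The components of $W$ which avoid $F$ contribute zero to $C^p(X,S)$. Thus
\[
\divi\langle W, \varphi \rangle = [W^+ \cap \{s = 0\}] - [W^+ \cap \{t = 0\}]
\quad \mbox{in } C^p(X,S).
\]

The two schemes on the right are complete intersections in $U$. Their cycles
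are the refined pull-backs of the localized top Chern classes of the sections
$(a_1, \ldots, a_{p-1}, s)$ and $(a_1, \ldots, a_{p-1}, t)$ on $P$. The zero
schemes of these sections avoid $S$. Since they are sections of the same vector
bundle, the two classes have the same image in $\CH^p(P)$. The lemma follows
from the definition of $\cl$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Consider the pairs $(f, \alpha)$ with $\alpha \in \CH^p_V(Y)$ and
$V \cap f(S) = \emptyset$. The classes $\{f,\alpha\}$ generate $A^p(X)$ by
Theorem~\ref{thm:moving}(1). The classes $f^!\alpha$ generate $\CH^p(X,S)$ by
Proposition~\ref{prop:cl}. The homomorphisms $\rho$ and $\cl$ interchange these
generators, so they are inverse to each other.
\end{proof}

\section{Applications and remarks}\label{sec:Appl}

Corollary~\ref{cor:LW} is the case $p = d$ and $S = X_{\sing}$ of
Theorem~\ref{thm:Main}. We now derive the other corollary.

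\begin{proof}[Proof of Corollary~\ref{cor:formal}]
The independence of $S$, the products, the pull-backs and the Chern classes are
inherited from $A^*(X)$. It remains to compute $c_p([\sO_Z])$.

Apply Proposition~\ref{prop:model} with $V = Z$. Then $T$ is an integral closed
subscheme of $Y'$ of codimension $p$, and $\cl([Z]) = \{i, [T]\}$. Near $Z$,
the subscheme $X \subset Y'$ is defined by a regular sequence of length
$\dim Y' - d$. On $T$, this sequence defines the regular immersion
$Z \hookrightarrow T$ of the same codimension, so it remains regular. It
follows that $i^*[\sO_T] = [\sO_Z]$ in $K_0(X)$. We conclude from the formula
$c_p([\sO_T]) = (-1)^{p-1}(p-1)!\,[T]$ on the smooth scheme $Y'$ (see
\cite[\S 15.3]{F2}).
\end{proof}

\begin{remk}\label{remk:two}
If $p \ge \dim S + 2$, then $\rho$ takes values in $C^p(X,S)$ by
Proposition~\ref{prop:rho}. The proof of Theorem~\ref{thm:Main} then gives
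$C^p(X,S) \simeq \CH^p(X,S) \simeq A^p(X)$.
\end{remk}

\begin{remk}\label{remk:sharp}
The hypothesis $p > \dim S$ is necessary for projective $X$. If
$p \le \dim S$, the class $c_1(\sO(1))^p$ has positive degree on a
$p$-dimensional subvariety of $S$. No cycle which avoids $S$ can represent it.
\end{remk}

\section{The failure of Bloch's formula}\label{sec:Bloch}

In this section, $k$ is algebraically closed and $\ell$ is a prime invertible
in $k$. We fix $d \ge 2p + 2\ell - 1$, and set $n = d-1$ and
$e = p + \ell - 1$. Thus $2e \le n$.

We need only two properties of $K$-cohomology. Let $E'$ and $E$ be
contravariant functors from schemes to abelian groups which satisfy the
following.
\begin{enumerate}
\item[(E1)] On smooth schemes, $E'$ is naturally isomorphic to the motivic
cohomology $H^{2p-1}(-,\Z(p))$.
\item[(E2)] Every open cover $N = N_0 \cup N_{\infty}$ has an exact sequence
\[
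E'(N_0) \oplus E'(N_{\infty}) \to E'(N_0 \cap N_{\infty})
\xrightarrow{\partial} E(N).
\]
The first map is the difference of the restrictions, and $\partial$ commutes
with restriction to open subschemes of $N$.
\end{enumerate}

The main example is $E' = H^{p-1}(-,\sK)$ and $E = H^p(-,\sK)$, where $\sK$ is
$\sK_p$ or $\sK^M_p$, in the Zariski or the Nisnevich topology. Here (E2) is
part of the Mayer--Vietoris sequence. Property (E1) is the well-known fact that
the natural maps
\[
H^{2p-1}(-,\Z(p)) \to H^{p-1}(-,\sK^M_p) \to H^{p-1}(-,\sK_p)
\]
are isomorphisms on smooth schemes. It follows from the Gersten resolutions
(see \cite{Q}, \cite{Ke}, \cite{MVW}). Another example is
$E' = H^{2p-1}_{\rm mot}(-,\Z(p))$ and $E = H^{2p}_{\rm mot}(-,\Z(p))$, by
\cite[Theorem~1.1]{EM}.

\subsection{A Steenrod operation}
For a smooth scheme, write $H^{a,b} = H^a(-,\Z/\ell(b))$, so that
$H^{2b,b} = \CH^b/\ell$. Let $\delta$ be the Bockstein, which is a graded
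derivation. Let $P^1: H^{a,b} \to H^{a+2\ell-2,\, b+\ell-1}$ be Voevodsky's
first reduced power operation. We use the following properties from
\cite[\S 9]{V}.
\begin{enumerate}
\item $P^1(u) = 0$ for $u \in H^{1,1}$, and $P^1(v) = v^{\ell}$ for
$v \in H^{2,1}$.
\item $P^1(xy) = P^1(x)y + xP^1(y)$ if $\delta(x) = 0$.
\end{enumerate}
The condition in (2) is needed only for $\ell = 2$. Reduction modulo $\ell$,
followed by $\delta P^1$, gives a natural homomorphism on smooth schemes
\[
\Theta: H^{2p-1}(-,\Z(p)) \to \CH^e(-)/\ell.
\]

\begin{lem}\label{lem:GS}
There is a smooth connected projective variety $Y$ of dimension $n$, a smooth
very ample divisor $H \subset Y$, and a class $\beta \in H^{2p-1}(Y,\Z(p))$
such that $\ell\beta = 0$ and $\Theta(\beta)|_{Y \setminus H} \ne 0$.
\end{lem}

\begin{proof}
Let $G = \mu_{\ell} \times \mu_{\ell}$. By \cite[\S 20]{Se}, there is a linear
action of $G$ on some $\P^N_k$ and an invariant smooth complete intersection
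$\widetilde{Y}$ of dimension $n$ on which $G$ acts freely. Set
$Y = \widetilde{Y}/G$. Let $H$ be a smooth very ample divisor whose class is
divisible by $\ell$ in ${\rm Pic}(Y)$.

In \'etale cohomology with $\Z/\ell$-coefficients, the maps
\begin{equation}\label{eqn:inj}
H^{2e}(G) \to H^{2e}_G(\P^N_k) \to H^{2e}_G(\widetilde{Y}) = H^{2e}(Y)
\to H^{2e}(Y \setminus H)
\end{equation}
are injective. For the first, this holds because $G$ has a fixed point on
$\P^N_k$. For the second, the weak Lefschetz theorem gives
$H^j(\P^N_k, \widetilde{Y}) = 0$ for $j \le n$. The Hochschild--Serre spectral
sequence gives the same vanishing equivariantly. The kernel of the third map is
the Gysin image of $H^{2e-2}(H)$. By the weak Lefschetz theorem again, this
image is $[H] \cup H^{2e-2}(Y)$, which is zero by our choice of $H$.

The torsor $\widetilde{Y} \to Y$ defines two classes
$u_1, u_2 \in H^1_{\text{\'et}}(Y,\mu_{\ell}) = H^{1,1}(Y)$. Set
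$v_i = \delta(u_i)$. Let $\beta$ be the integral Bockstein of
$u_1u_2v_1^{p-2} \in H^{2p-2,p}(Y)$. It is killed by $\ell$, and its reduction
is $v_1^{p-1}u_2 - v_1^{p-2}v_2u_1$. For a monomial $m$ in $v_1$ and $v_2$, the
properties above give $\delta P^1(mu_i) = P^1(m)v_i$. Hence
\[
\Theta(\beta) = P^1(v_1^{p-1})v_2 - P^1(v_1^{p-2}v_2)v_1
= v_1^{p+\ell-2}v_2 - v_1^{p-1}v_2^{\ell}.
\]
The \'etale cycle classes of $v_1$ and $v_2$ come from two algebraically
independent elements of $H^*(G,\Z/\ell)$. The injectivity of \eqref{eqn:inj}
now shows that $\Theta(\beta)$ is nonzero on $Y \setminus H$.
\end{proof}

\subsection{A variety with two singular points}
Let $\widetilde{X}$ be the blow-up of $Y \times \P^1_k$ along
$H \times \{0,\infty\}$, and let $q: \widetilde{X} \to Y$ be the projection.
Let $Y_0$ and $Y_{\infty}$ be the strict transforms of $Y \times \{0\}$ and
$Y \times \{\infty\}$. Both are sections of $q$. Set
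$U = \widetilde{X} \setminus (Y_0 \cup Y_{\infty})$.

\begin{lem}\label{lem:contract}
There is a normal projective variety $X$ and a morphism
$\mu: \widetilde{X} \to X$ which contracts $Y_0$ and $Y_{\infty}$ to distinct
points $x_0$ and $x_{\infty}$, and maps $U$ isomorphically onto their
complement. The singular locus of $X$ is $\{x_0, x_{\infty}\}$.
\end{lem}

\begin{proof}
Let $h$ be the section of $\sL = \sO_Y(H)$ which defines $H$. Let $\tau$ be a
section of $\sO_{\P^1}(2)$ with divisor $\{0,\infty\}$. The two spaces
\[
\Lambda_1 = \tau \cdot H^0(Y \times \P^1_k, \sL \boxtimes \sO(1))
\quad \mbox{and} \quad
\Lambda_2 = h \cdot H^0(\P^1_k, \sO(3))
\]
together generate the ideal $(h,\tau)$ twisted by $\sL \boxtimes \sO(3)$. So
they define a morphism from $\widetilde{X}$ to a projective space.

The common zero locus of $\Lambda_1$ on $\widetilde{X}$ is
$Y_0 \cup Y_{\infty}$. On this locus, the morphism is the projection to
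$\P^1_k$ followed by the cubic embedding. Its image there is a pair of points,
disjoint from the image of $U$. On $U$, the system $\Lambda_1$ recovers the
projection to $Y \times \P^1_k$, and $\Lambda_2$ then recovers the coordinate
$h/\tau$ of the blow-up. So the morphism is an immersion on $U$. Since $Y$ is
connected, the normalization $X$ of the image has the first property.

Suppose that $X$ is smooth at $x_0$. By purity of the branch locus, the
$G$-torsor $q^*\widetilde{Y}|_U$ extends over $x_0$. The pull-back of this
extension agrees with $q^*\widetilde{Y}$ on the smooth variety $U \cup Y_0$,
and it is trivial on $Y_0$. This contradicts the connectedness of
$\widetilde{Y}$. The same argument applies to $x_{\infty}$.
\end{proof}

\begin{thm}\label{thm:Bloch-gen}
Let $X$ be as in Lemma~\ref{lem:contract}, and let $(E',E)$ satisfy {\rm (E1)}
and {\rm (E2)}. Then there is a class $\xi \in E(X)$ with $\ell\xi = 0$ whose
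restriction to every open neighborhood of $\{x_0, x_{\infty}\}$ is nonzero.
\end{thm}

\begin{proof}
The open sets $X \setminus \{x_{\infty}\}$ and $X \setminus \{x_0\}$ cover $X$,
and their intersection is $U$. We set $\xi = \partial(q^*\beta|_U)$, with
$\beta$ as in Lemma~\ref{lem:GS}. Then $\ell\xi = 0$.

Suppose that $\xi$ vanishes on an open set $N$ containing both points. Set
$N_0 = N \setminus \{x_{\infty}\}$ and $N_{\infty} = N \setminus \{x_0\}$. By
(E2), there are classes $\beta_0 \in E'(N_0)$ and
$\beta_{\infty} \in E'(N_{\infty})$ such that
\[
q^*\beta = \beta_0 - \beta_{\infty} \quad \mbox{on } N \cap U.
\]
The class $\mu^*\beta_0$ restricts to zero on $Y_0$. Indeed, $\mu(Y_0)$ is a
point, and $H^{2p-1}(k,\Z(p)) = 0$ because $2p-1 > p$. Similarly,
$\mu^*\beta_{\infty}$ restricts to zero on $Y_{\infty}$.

The classes $\mu^*\beta_0$ on $\mu^{-1}(N_0)$ and
$q^*\beta + \mu^*\beta_{\infty}$ on $\mu^{-1}(N_{\infty})$ agree on the
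intersection of these two smooth schemes. The Mayer--Vietoris sequence in
motivic cohomology yields a class $\gamma \in H^{2p-1}(\mu^{-1}(N),\Z(p))$ such
that
\[
\gamma|_{Y_0} = 0 \quad \mbox{and} \quad \gamma|_{Y_{\infty}} = \beta.
\]

Now $\Theta(\gamma)$ lies in a Chow group modulo $\ell$. By taking closures, it
extends to a class $\theta \in \CH^e(\widetilde{X})/\ell$. Since $Y_0$ and
$Y_{\infty}$ lie in $\mu^{-1}(N)$, we have $\theta|_{Y_0} = 0$ and
$\theta|_{Y_{\infty}} = \Theta(\beta)$. On the other hand,
\[
q^{-1}(Y \setminus H) = (Y \setminus H) \times \P^1_k,
\]
and a cycle class on this product has the same restriction at $0$ and at
$\infty$. It follows that $\Theta(\beta)|_{Y \setminus H} = 0$, contrary to
Lemma~\ref{lem:GS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bloch}]
We apply Theorem~\ref{thm:Bloch-gen} to $E = H^p(-,\sK_p)$. The class of a
cycle $z \in Z^p(X, X_{\sing})$ comes from the cohomology with support in
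$|z|$. So it vanishes on the neighborhood $X \setminus |z|$ of $X_{\sing}$.
Hence $\xi$ is not a cycle class, and its image in the cokernel has order
$\ell$.
\end{proof}

\begin{remk}\label{remk:semilocal}
Let $R$ be the semi-local ring of $X$ at $x_0$ and $x_{\infty}$. Passing to the
limit over the neighborhoods of these points, we get
$H^p(\Spec R, \sK_p) \ne 0$. Thus the $K$-sheaves need not be acyclic on a
normal domain with two maximal ideals.
\end{remk}

\end{document}
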